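\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{Linked Flash Codes: Nearly Optimal Write Deficiency in a Single Stage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flash memory cell has $q$ levels, and between two erasures its level can only go up. A flash code keeps $k$ bits in $n$ such cells while the bits are flipped one at a time. If it survives every sequence of $t$ flips, its write deficiency is $n(q-1)-t$. Yaakobi, Mahdavifar, Siegel, Vardy, and Wolf proved that for $n\ge k^2$ the deficiency can be made $O(qk\log k)$ when $q\ge\log_2k$, and $O(k\log^2k)$ for smaller $q$. Their code passes through $\lceil\log_2k\rceil$ encoding stages.

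We give a short proof of this result by means of a code with one stage and no separate index cells, in which every write raises one cell by one level. The deficiency is $O(qk(1+\log_qk))$ for all $n$ and $q$. This implies both of the earlier bounds, and it is optimal up to a constant factor when $n\ge k$ and $q$ is at least a fixed positive power of $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A flash memory holds its data in cells, each of which sits at one of $q$ levels. A cell can be raised on its own. It can be lowered only by an erasure, which resets many cells together and wears out the device. \dfn{Flash codes}, also called \dfn{floating codes}, are designed to postpone the erasure. They were introduced by Jiang, Bohossian, and Bruck~\cite{JBB07}, and they extend the write-once memory codes of Rivest and Shamir~\cite{RS82}.

Such a code represents $k$ bits in $n$ cells, and a \dfn{write} flips one of the bits. Each write uses up at least one of the $n(q-1)$ available level increments. The amount by which the guaranteed number of writes falls short of $n(q-1)$ is the \dfn{write deficiency} of the code. Let $\delta_q(n,k)$ denote its least possible value. It was shown in~\cite{JBB07} that
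\begin{equation}\label{eq:lower}
\delta_q(n,k)\ \ge\ \tfrac12(q-1)\min\{n,k-1\}.
\end{equation}

How near to~\eqref{eq:lower} can a construction come? The indexed codes of Jiang and Bruck~\cite{JB08} use dedicated cells to record which group of cells serves which bits, and their deficiency grows with $n$. The multidimensional codes of~\cite{YVSW08} achieve $O(qk^2)$, independently of $n$. The best bound known to us is
\begin{equation}\label{eq:old}
\delta_q(n,k)=O\bigl(\max\{q,\log_2k\}\,k\log k\bigr),\qquad n\ge k^2.
\end{equation}
This is the main theorem of Yaakobi, Mahdavifar, Siegel, Vardy, and Wolf~\cite{YMSVW}, first presented in~\cite{MSVWY09}. Its proof has three parts. An ``index-less'' code, with blocks of $k$ cells, runs until $O(qk^2)$ levels remain. The blocks are then halved repeatedly, and each halving requires a transition procedure that recopies the data and sets up a new batch of index blocks. Finally, the batches are stacked at different levels of the same cells in order to reduce their cost.

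Variants of the index-less code were later studied in~\cite{SW11,YKL17}. Tan and Kaji~\cite{TK12} store the index of a bit in binary inside a short block, accepting an overhead for each block in return for good average performance. We know of no later work that improves the order of~\eqref{eq:old} or proves it differently.

In this paper, we prove~\eqref{eq:old} with a different code, which needs none of the three parts above. It has one block size and one decoding rule, and it gives the stronger bound
\begin{equation}\label{eq:new}
\delta_q(n,k)\ \le\ 16k(q-1)\bigl(3\log_qk+8\bigr)
\end{equation}
for all $n$. Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:code} describes the code, and Section~\ref{sec:proof} proves~\eqref{eq:new}.

The proof invokes no earlier result, but it borrows several ideas. From~\cite{MSVWY09,YMSVW} we take the representation of a bit by the parity of a block, and the method of counting the levels left over when writing stops. Short blocks that carry their own index appear in~\cite{TK12}. Appending the complement of a word to make its weight constant is a standard device. The order in which we treat the blocks resembles hand-over-hand locking in concurrent data structures~\cite{BS77}.

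\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $q,k\ge2$ and $\cA_q=\{0,1,\dots,q-1\}$. The bits are numbered $0,1,\dots,k-1$, and all bits and cells start at zero. The \dfn{weight} of a vector over $\cA_q$ is the integer sum of its entries. We use the model of~\cite{YMSVW}.

\begin{definition}
A flash code consists of a \dfn{decoding map} $\cD:\cA_q^n\to\{0,1\}^k$ and an \dfn{encoding map} $\cE$. Given an index $i$ and a state $\bfx\in\cA_q^n$, the map $\cE$ returns a state $\bfy\ge\bfx$ (coordinatewise) such that $\cD(\bfy)$ is $\cD(\bfx)$ with bit $i$ flipped. It returns the erasure symbol $\mathsf{E}$ when there is no such state. The code \dfn{guarantees $t$ writes} if no sequence of at most $t$ writes, starting from the zero state, produces $\mathsf{E}$. Its \dfn{deficiency} is then $n(q-1)-t$.
\end{definition}

Let $d$ be the least even integer with $q^d\ge(4k)^3$, and put $w=d(q-1)$. Then $w$ is even, and
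\begin{equation}\label{eq:d}
d\ <\ 3\log_q(4k)+2\ \le\ 3\log_qk+8.
\end{equation}
Group the cells into \dfn{blocks} of $2d$ cells, and the blocks into \dfn{rows} of $2k$ blocks. This gives rows $1,\dots,m$, where $m=\lfloor n/(4kd)\rfloor$, and fewer than $4kd$ spare cells, which we ignore. We identify the blocks with the integers $0,1,2,\dots$, counting row after row. A block is \dfn{empty} if its weight is $0$, and \dfn{full} if its weight is $2w$, the largest possible. Block $B$ is a \dfn{home} of bit $B\bmod k$, so each bit has two homes in each row.

\section{Linked Flash Codes}\label{sec:code}

Writing an index into a block takes many level increments. We let the writes of the bit itself supply these increments, one at a time, so that nothing is wasted. The difficulty is that the index is unreadable while it is being written, and again while the block is being filled. We therefore link the blocks of a bit into a list, and let an intact neighbor identify the block that is changing. The two ends of the list are homes of the bit, and are identified by their position.

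A \dfn{label} is a triple of integers $(i,a,b)$ with $0\le i<k$ and $|a|,|b|<4k$. There are fewer than $(4k)^3\le q^d$ labels. Number them from zero in lexicographic order, and represent the label whose number has base-$q$ digits $u_1,\dots,u_d$ by the vector
\[
(u_1,\dots,u_d,\ q-1-u_1,\dots,q-1-u_d).
\]
Thus every label has weight $w$. A block $B$ that holds the label $(i,a,b)$ is said to \dfn{claim} the blocks $B+a$ and $B+b$ for bit $i$.

A \dfn{chain} of bit $i$ on row $r$, where $1\le r<m$, is a sequence of distinct blocks $B_1,\dots,B_\ell$. Its ends $B_1$ and $B_\ell$ are the first and second homes of $i$ in row $r+1$, and its other blocks lie in row $r$. The label prescribed for $B_j$ is
\begin{equation}\label{eq:label}
(i,\ B_{j-1}-B_j,\ B_{j+1}-B_j),
\end{equation}
where $B_0=B_1$ and $B_{\ell+1}=B_\ell$. The differences are in range because two adjacent rows consist of $4k$ consecutive blocks.

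Each block $B_j$ undergoes two \dfn{jobs}. Job $L_j$ raises it from empty to its label, and job $F_j$ raises it from its label to full. Each job takes exactly $w$ \dfn{steps}, where a step adds one to the leftmost cell that is below its target. The jobs are done in the order
\begin{equation}\label{eq:order}
L_1,\ \ L_2,F_1,\ \ L_3,F_2,\ \ \dots,\ \ L_\ell,F_{\ell-1},\ \ F_\ell,
\end{equation}
after which the chain is \dfn{finished}.

\begin{example}
Let $k=2$, so that rows $1$ and $2$ are $\{0,1,2,3\}$ and $\{4,5,6,7\}$. Then $(5,0,7)$ is a chain of bit $1$ on row $1$, with labels $(1,0,-5)$, $(1,5,7)$, and $(1,-7,0)$. Its jobs are as follows.
\[
\begin{array}{l|cccccc}
\text{job} & L_1&L_2&F_1&L_3&F_2&F_3\\ \hline
\text{changing block} & 5&0&5&7&0&7\\
\text{claimed by} & -&5&0&0&7&-
\end{array}
\]
In every job, the changing block is claimed for bit $1$ or is a home of bit $1$.
\end{example}

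\noindent\textbf{Decoding map $\cD$:}
The \dfn{owner} of a block $B$ is the bit for which it is claimed (the least one, should there be several). If $B$ is unclaimed, its owner is $B\bmod k$. Bit $i$ is decoded as $1$ if and only if it owns a block of odd weight.

\medskip
We first describe the writing as a procedure that remembers its chains. This memory will be removed in the proof of Theorem~\ref{thm:main}. A block is \dfn{free} until some chain reserves it, and reservations are permanent.

\medskip
\noindent\textbf{Writing procedure:} To flip bit $i$, do the following.
\begin{enumerate}
\renewcommand{\labelenumi}{\textbf{W\arabic{enumi}.}}
\item If $i$ has no unfinished chain, find the first row $r<m$ with a free block, and halt if there is none. Start a chain of $i$ on row $r$, reserving both homes of $i$ in row $r+1$.
\item If the chain of $i$ is about to begin $L_j$, and $B_j$ is not the second of its two reserved homes, choose $B_{j+1}$. Reserve for this purpose the first free block of the chain's row. If there is none, take that second home, thereby fixing $\ell=j+1$.
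\item Perform the next step of the chain of $i$.
\end{enumerate}

\section{Write Deficiency of Linked Flash Codes}\label{sec:proof}

\begin{lemma}\label{lem:disjoint}
No block is reserved twice.
\end{lemma}

\begin{proof}
Rules W1 and W2 maintain the following property.
\begin{quote}
(P) If there is a chain on row $r$, then no earlier row has a free block. If its length has been fixed, then row $r$ has none either.
\end{quote}
Rule W2 reserves only free blocks. Suppose that W1 starts a chain of $i$ on row $r$. A home of $i$ in row $r+1$ can have been reserved only by a chain on row $r+1$, or by a finished chain of $i$ on row $r$. Since row $r$ has a free block, (P) excludes both.
\end{proof}

\begin{lemma}\label{lem:decode}
After each write, $\cD$ returns the current values of the $k$ bits.
\end{lemma}

\begin{proof}
A block has weight $w$ only between its two jobs, when it holds the label~\eqref{eq:label}. Hence a block can be claimed only for the bit whose chain reserved it.

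Consider a block $B_j$ in the middle of a job, in a chain of bit~$i$. By~\eqref{eq:order}, it is claimed by $B_{j-1}$ during $L_j$ if $j>1$, and by $B_{j+1}$ during $F_j$ if $j<\ell$. In the two remaining jobs, $L_1$ and $F_\ell$, it is a home of $i$. In all cases its owner is $i$.

Since $w$ is even, a block has odd weight exactly when it is an odd number of steps into a job. So bit $i$ is decoded as $1$ exactly when it is an odd number of steps into its current job. Each of its completed jobs took $w$ writes, so this happens exactly when it has been flipped an odd number of times.
\end{proof}

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $q,k\ge2$, there is a flash code with decoding map $\cD$ and write deficiency at most
\[
16kd(q-1)\ \le\ 16k(q-1)\bigl(3\log_qk+8\bigr).
\]
In particular, the deficiency is $O(qk\log k)$ for every $q$, and hence $O(k\log^2k)$ when $q<\log_2k$.
\end{theorem}

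\begin{proof}
The inequality follows from~\eqref{eq:d}. We must guarantee $t=(n-16kd)(q-1)$ writes, and may assume that $t>0$.

Suppose that the procedure halts. Then every block outside row $m$ is reserved. The blocks of finished chains are full. In an unfinished chain, let $L_j$ be the last labeling job begun. By~\eqref{eq:order}, the blocks reserved by this chain are all full, except perhaps $B_{j-1}$, $B_j$, $B_{j+1}$, and the second home. There are at most $k$ unfinished chains. Counting these blocks, row $m$, and the spare cells, we find at most
\[
4k\cdot2d\ +\ 4kd\ +\ 4kd\ =\ 16kd
\]
cells below level $q-1$. The state therefore has weight at least $t$. Each write adds exactly one to the weight, so the procedure completes every sequence of $t$ writes.

It remains to make the encoder depend only on $i$ and the state. For a sequence $h$ of at most $t$ writes, let $\bfx(h)$ be the state that the procedure produces. Its weight is the length of $h$. Given a state $\bfx$ of this form with weight less than $t$, take the lexicographically first $h$ with $\bfx(h)=\bfx$, and set
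\[
\cE(i,\bfx)=\bfx(hi),
\]
where $hi$ is $h$ followed by a write to bit $i$. Then $\bfx(hi)\ge\bfx$, and by Lemma~\ref{lem:decode} the decodings of these two states differ exactly in bit $i$. The new state is again produced by the procedure, and its weight is larger by one. By induction, this rule covers the first $t$ writes. On all other states, let $\cE$ return any admissible state, or $\mathsf{E}$ if there is none.
\end{proof}

\begin{remark}
The theorem makes no claim about running time, but the search for $h$ can be replaced by a polynomial-time computation. Call a family of disjoint, partly or fully executed chains an \emph{explanation} of $\bfx$ if it yields $\bfx$, has at most one unfinished chain per bit, and satisfies (P). The proofs above use nothing else about the past, and W1--W3 turn explanations into explanations. The encoder may thus continue from any explanation. It needs only the free blocks and the current position and pending blocks of each unfinished chain.

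By the proof of Lemma~\ref{lem:decode}, the state $\bfx$ reveals the labeled blocks and the changing block of each unfinished chain. It also reveals the chain's row $r$. Indeed, a label lies in row $r+1$ exactly when one of its differences is zero, and a chain that shows no label is working in row $r+1$. The only hidden data are the blocks $B_{j+1}$ of chains that are in the middle of $L_j$ and have not reached their second home.

Assign to each such chain either its second home or a block of its row that is not otherwise reserved. Require the choices to be distinct, and each resulting label to dominate the present contents of $B_j$. Among these assignments, take one with the fewest second homes. This is a minimum-cost bipartite matching problem, which splits over the rows and is feasible because an explanation exists. Compared with that explanation, no row gains free blocks or chains of fixed length. Hence (P) still holds, and we have an explanation of $\bfx$.
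\end{remark}

\section{Conclusion}\label{sec:conclusion}

When neighboring blocks identify each other, the ordinary writes of a bit can both record its index and overwrite it. This gives the bound~\eqref{eq:old} of~\cite{YMSVW} in a single stage, removes the condition $n\ge k^2$, and lowers the order of the deficiency to $qk(1+\log_qk)$. We have not optimized the constants, and for moderate $k$ the earlier code may well be better. Together with~\eqref{eq:lower}, Theorem~\ref{thm:main} shows that $\delta_q(n,k)=\Theta(qk)$ whenever $n\ge k$ and $q\ge k^{\varepsilon}$ for a fixed $\varepsilon>0$. For fixed $q$, a factor of order $\log k$ still separates the two bounds.

\end{document}
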